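\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\newtheorem{mtheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title[Random products in any dimension]{An invariance principle and synchronization\\ for random products of continuous maps\\ in any dimension}
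\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider i.i.d.\ and Markovian random products of continuous maps that preserve a closed family of ``walls'' in a compact locally connected metric space of any dimension. We prove an alternative: either there is an invariant pencil, which is a higher-dimensional substitute for an invariant measure, or a weak form of the Dubins--Freedman splitting condition holds. Weak splitting is equivalent to a uniform exponential contraction estimate. If polynomially many walls cut the space into small pieces, it implies that the Markov operator is quasi-compact and that proximality is equivalent to exponentially fast synchronization. No smoothness, invertibility or moment condition is used. The results contain Malicet's theorem on the circle and the projective contraction of random matrices. They also apply to regular curves and to monotone networks of oscillators.
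\end{abstract}

\keywords{Invariance principle, Markov operator, Markovian random products, spectral gap, splitting condition, synchronization}
\subjclass[2020]{37H12, 37B05, 60J05}

\maketitle

\section{Introduction}

Since the work of Furstenberg \cite{Fur} on random matrices, a guiding principle in the study of random products
\[
F_n\eqdef f_n\circ\dots\circ f_1,\qquad F_0\eqdef\mathrm{id},
\]
has been that they contract exponentially fast unless the maps leave something invariant. For smooth maps this is expressed through Lyapunov exponents by the invariance principle \cite{Led,AV}. For maps that are only continuous there is a complete theory on the circle. This paper develops such a theory in any dimension. We identify the invariant object that obstructs contraction, and we show that its absence yields local contraction, a spectral gap, and an exact criterion for synchronization.

We first recall the results that motivate ours. Dubins and Freedman \cite{DF} obtained the asymptotic stability of the Markov operator for monotone interval maps under a \emph{splitting condition}: two compositions have disjoint images. Bhattacharya and Majumdar \cite{BhM} gave an abstract version in terms of a class of sets that is invariant under preimages. D\'{\i}az and Matias \cite{DM}, whose paper is our starting point, introduced a splitting condition for Markovian products on subsets of $\mathbb R^m$ and similar spaces, and deduced stability and exponential synchronization. All these conditions ask that the image of the \emph{whole} space be small. They are therefore far from necessary, and they never hold for surjective maps.

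For homeomorphisms of the circle the sharp hypothesis is known. Extending a theorem of Antonov \cite{Ant}, Malicet \cite{Mal} proved that an i.i.d.\ product with no common invariant probability contracts small intervals exponentially fast, and that it then synchronizes if and only if it is proximal. Markovian versions appear in \cite{Mat,BMNNT}. Choi \cite{Choi} obtained exponentially small error probabilities by adapting Gou\"ezel's pivoting technique \cite{Gou}. These proofs rely on the dimension being one. In higher dimension, the theorem of Guivarc'h and Raugi \cite{GR} treats projective maps, and P\'eneau \cite{Pen} removed its moment assumption. Barrientos and Malicet \cite{BM} proved that the Markov operator is quasi-compact for Lipschitz maps of any compact metric space, assuming a moment condition and the negativity of all Lyapunov exponents.

The interval, the circle and projective space have one feature in common. Each is cut into small pieces by a family of closed sets, points or hyperplanes, that is preserved by taking preimages. We call such sets \emph{walls}, and we assume no other structure. An \emph{invariant pencil} is a distribution of points together with a distribution of walls such that, after any composition is applied to the points, they can still be matched with walls passing through them. When the walls are points, this is just an invariant measure.

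Our main result, Theorem~\ref{t.main}, says that the absence of invariant pencils is equivalent to a finite \emph{weak splitting condition}, to two qualitative dynamical conditions, and to a uniform exponential estimate. Theorem~\ref{t.inv} is the corresponding invariance principle for a single stationary measure. Theorems~\ref{t.gap} and~\ref{t.sync} give the quasi-compactness of the Markov operator and characterize stability and synchronization. To our knowledge, quasi-compactness in this generality is new even for circle homeomorphisms. As applications, we extend Malicet's theory to all regular curves (Corollary~\ref{c.curves}) and to monotone networks of finitely or infinitely many coupled oscillators (Theorem~\ref{t.osc}).

The proofs use neither entropy nor pivoting. A duality argument, in the spirit of Tarski's alternative between invariant means and paradoxical decompositions, turns the absence of pencils into weak splitting. We then read the same random word twice, moving a point forwards and a wall backwards. Each reading gives a martingale. If a small set around the point ends up meeting the wall, one of the two martingales must have a large deviation.

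Section~\ref{s.main} contains the definitions and statements. The two-martingale estimate is proved in Section~\ref{s.cons}. Sections~\ref{s.stab} and~\ref{s.sync} deal with the Markov operator and with synchronization. In Section~\ref{s.split} we establish the criteria for weak splitting and complete the proofs of Theorems~\ref{t.main}, \ref{t.inv} and~\ref{t.osc}.

\section{Main results}\label{s.main}

\subsection{General setting}
Let $(M,d)$ be a compact locally connected metric space. In the proofs we rescale so that $\diam M\le1$. A \emph{continuum} is a nonempty compact connected set, possibly a point. By local connectedness and compactness, for each $\varepsilon>0$ there is $\delta>0$ such that every ball of radius $\delta$ lies in a continuum of diameter at most $\varepsilon$.

Let $(p_{ij})$ be an irreducible transition matrix on $E=\{1,\dots,k\}$. Let $\mu_1,\dots,\mu_k$ be Borel probabilities on the space $C(M,M)$ of continuous maps, with the uniform metric. Under $\PP_i$, the sequence $(\omega_n)_{n\ge0}$ is the Markov chain on $E$ started at $i$. Given this chain, the maps $f_1,f_2,\dots$ are independent and $f_n$ has law $\mu_{\omega_n}$. We call $\varphi\eqdef(F_n)$ a \emph{Markovian random product}. The case $k=1$ gives all i.i.d.\ products, and Dirac masses $\mu_i$ give the products of \cite{DM}.

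The sequence $Z_n\eqdef(\omega_n,F_n(x))$ is a Markov chain on $\widehat M\eqdef E\times M$. Its \emph{Markov operator} acts on $C(\widehat M)$ by
\[
T\phi(i,x)\eqdef\EE_i\,\phi(\omega_1,f_1(x)).
\]
A probability $\widehat\nu$ on $\widehat M$ is \emph{stationary} if it is fixed by the adjoint of $T$. Its \emph{section} is the probability $\nu(A)\eqdef\widehat\nu(\{1\}\times A)/\widehat\nu(\{1\}\times M)$ on $M$. The operator $T$ is \emph{asymptotically stable} if the law of $Z_n$ converges weakly to a limit that does not depend on $(i,x)$.

Fix Borel sets $S_i\subset\supp\mu_i$ with $\mu_i(S_i)=1$, and call their elements the \emph{maps of $\varphi$}. Let $G$ be the semigroup consisting of the identity and of all compositions $u_n\circ\dots\circ u_1$ with
\[
u_j\in S_{a_j},\qquad p_{1a_1}p_{a_1a_2}\cdots p_{a_{n-1}a_n}>0,\qquad a_n=1.
\]
In the i.i.d.\ case $G$ is generated by the maps of $\varphi$.

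A \emph{minimal set} is a minimal nonempty closed set $\Lambda\subset M$ with $g(\Lambda)\subset\Lambda$ for all $g\in G$. A set $A$ is \emph{shrinkable} if $\inf_{g\in G}\diam g(A)=0$. A set is \emph{distal} if none of its two-point subsets is shrinkable. We say that $G$ is \emph{proximal} if every two-point set is shrinkable.

\subsection{The weak splitting condition and local contraction}
We give the space of compact subsets of $M$ the Hausdorff topology, with $\emptyset$ as an isolated point. This space is compact.

\begin{definition}[Walls]
A \emph{wall system} for $\varphi$ is a nonempty closed family $\cW$ of compact subsets of $M$, called \emph{walls}, such that:
\begin{itemize}
\item[(W1)] $f^{-1}(K)\in\cW$ for every $K\in\cW$ and every map $f$ of $\varphi$;
\item[(W2)] for each $s>0$ there are finitely many walls, say $N(s)$, such that every continuum of diameter greater than $s$ meets one of them.
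\end{itemize}
The system is \emph{polynomial} if one can take $N(s)\le Cs^{-D}$ for $s\le1$, with constants $C,D>0$.
\end{definition}

From now on a wall system is fixed. For a closed set $A\subset M$ let
\[
[A]\eqdef\{K\in\cW\colon K\cap A\ne\emptyset\}.
\]
This set is closed in $\cW$. If closed sets $A_n$ decrease to $A$, then $[A_n]$ decreases to $[A]$.

\begin{definition}[Weak splitting condition]
We say that $\varphi$ \emph{splits weakly} if there are $g_1,\dots,g_L\in G$, open sets $U_1,\dots,U_L\subset M$ and an integer $a\ge0$ such that, for every point $x\in M$ and every wall $K$,
\[
\#\{\alpha\colon x\in U_\alpha\}>a\ge\#\{\alpha\colon K\cap g_\alpha(\overline U_\alpha)\neq\emptyset\}.
\]
\end{definition}

The splitting conditions of \cite{DF,DM} have the form $L=2$, $a=1$, $U_1=U_2=M$: no wall meets both $g_1(M)$ and $g_2(M)$.

\begin{definition}[Invariant pencil]
An \emph{invariant pencil} is a pair $(\lambda,\kappa)$ of Borel probabilities, on $M$ and on $\cW$ respectively, such that
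\begin{equation}\label{e.pencil}
g_*\lambda(A)\le\kappa([A])\quad\text{for all $g\in G$ and all closed $A\subset M$.}
\end{equation}
\end{definition}

This is Hall's marriage condition. By Strassen's theorem \cite{Str}, it means that for each $g$ there is a coupling $(x,K)$ of $\lambda$ and $\kappa$ with $g(x)\in K$ almost surely. We only use \eqref{e.pencil}.

A closed set is \emph{diffuse} if, for each $\varepsilon>0$, it carries a probability that gives mass at most $\varepsilon$ to every wall. Given $r>0$ and a continuum $V$, put
\[
\tau_V\eqdef\inf\{n\ge0\colon\diam F_n(V)>r\}.
\]
We say that $\varphi$ \emph{contracts locally} at $(i,x)$ if $\PP_i$-almost surely there is a neighborhood $V$ of $x$ with $\diam F_n(V)\to0$. The contraction is \emph{exponential} if $V$ can be chosen with $\limsup(\diam F_n(V))^{1/n}\le q$, for a constant $q<1$.

\begin{mtheorem}[The splitting alternative]\label{t.main}
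For a Markovian random product $\varphi$ with a wall system $\cW$, the following are equivalent.
\begin{enumerate}
\item $\varphi$ splits weakly.
\item There is no invariant pencil.
\item Every stationary measure vanishes on $E\times K$ for every wall $K$, and distal sets have bounded cardinality.
\item Every minimal set is diffuse and meets a shrinkable open set.
\item There are $r,C>0$ and $q<1$ such that, for every $i\in E$, continuum $V$, wall $K$ and $n\ge0$,
\[
\PP_i\big(\tau_V\ge n,\ F_n(V)\cap K\ne\emptyset\big)\le Cq^n .
\]
\end{enumerate}
If they hold, then $\varphi$ contracts locally at every point of $\widehat M$. If moreover $\cW$ is polynomial, the contraction is exponential, with a rate independent of the point.
\end{mtheorem}

In particular, when stationary measures do not charge walls, exactly one of two things happens: $\varphi$ contracts locally everywhere, or there are arbitrarily large distal sets. This is a version of Antonov's alternative in any dimension, with the second case playing the role of the rotations. The next result allows some stationary measures to be degenerate.

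\begin{mtheorem}[Invariance principle]\label{t.inv}
Let $\widehat\nu$ be an ergodic stationary measure with section $\nu$. Suppose that there is no invariant pencil of the form $(\nu,\kappa)$. Then $\varphi$ contracts locally at $\widehat\nu$-almost every point, exponentially if $\cW$ is polynomial.
\end{mtheorem}

\subsection{Stability of the Markov operator and synchronization}

\begin{mtheorem}[Spectral gap]\label{t.gap}
Suppose that $\cW$ is polynomial and that $\varphi$ splits weakly. For each $\gamma\in(0,1]$ there is a Banach algebra $\cB\subset C(\widehat M)$, in which the $\gamma$-H\"older functions embed continuously, such that $T$ is bounded on $\cB$ and
\begin{equation}\label{e.gap}
\|T^{pn}-\Pi\|_{\cB}\le Cq^n\qquad(n\ge0)
\end{equation}
for some integer $p\ge1$, some projection $\Pi$ of finite rank, $C>0$ and $q<1$. Moreover:
\begin{enumerate}
\item[(a)] There are only finitely many ergodic stationary measures.
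\item[(b)] $T$ is asymptotically stable if and only if there is no $\ell\ge1$ for which the chain $(Z_{\ell n})_n$ has two disjoint nonempty closed invariant sets. In that case, $\|T^n\phi-\int\phi\,d\widehat\nu\|_{\cB}\le C'q^{n/p}\|\phi\|_{\cB}$, where $\widehat\nu$ is the stationary measure.
\end{enumerate}
\end{mtheorem}

The condition in (b) is called \emph{mingledness} in \cite{BM}. In the i.i.d.\ case, the qualitative parts of (a), (b) and of the next theorem are known consequences of local contraction \cite[Section~4]{Mal}. The uniform exponential rates are the new point. Since $\cB$ is an algebra, they make the spectral method for limit theorems \cite{HH} available for H\"older observables.

We say that $\varphi$ is \emph{synchronizing} if $d(F_n(x),F_n(y))\to0$ $\PP_i$-almost surely, for all $i,x,y$.

\begin{mtheorem}[Synchronization]\label{t.sync}
Suppose that $\varphi$ splits weakly. Then $\varphi$ is synchronizing if and only if $G$ is proximal. If this holds and $\cW$ is polynomial, then there are $C>0$ and $q<1$ such that
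\[
\EE_i\,d(F_n(x),F_n(y))\le Cq^n\quad\text{for all $i,x,y,n$.}
\]
If in addition $(p_{ij})$ is primitive, then $T$ is asymptotically stable.
\end{mtheorem}

By Theorem~\ref{t.main}(3), a proximal product splits weakly as soon as its stationary measures do not charge walls.

\begin{remark}
In dimension two, the absence of invariant measures is not enough. Take a synchronizing product of circle homeomorphisms $f$ with no invariant probability. In the two examples below, the walls are the coordinate fibers and $\emptyset$.

The maps $(x,y)\mapsto(f(x),y)$ of the torus have no invariant probability and contract no open set. Lebesgue measure on a vertical circle and Lebesgue measure on the set of horizontal circles form an invariant pencil.

The maps $(x,y)\mapsto(f(x),y/(1+y))$ of $S^1\times[0,1]$ synchronize, but only at speed $1/n$. Here the stationary measure lies on a wall.
\end{remark}

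\begin{remark}
The family of all compact sets is always a wall system, but it has trivial pencils because $M$ itself is a wall. Our theorems have content when the maps preserve a thinner family. Conditions (1), (2) and (4) depend on $G$ and not on the weights. Thus we do not address contraction that occurs only for certain weights, for which see \cite{BM}.
\end{remark}

\subsection{Random products with the weak splitting property}

\subsubsection{Injective maps of regular curves}
A \emph{regular curve} is a continuum with a basis of open sets that have finite boundary. Such a space is locally connected. Examples are the circle, finite graphs, dendrites and the Sierpi\'nski gasket.

For injective maps, the singletons and $\emptyset$ form a wall system. For (W2), take the boundary points of a finite cover by basic open sets of diameter at most $s$. The system is polynomial for the circle, for finite graphs and for the gasket, with their usual metrics. Condition \eqref{e.pencil} says that $\kappa$ is a probability on points and that $g_*\lambda=\kappa$ for all $g\in G$, including the identity. Theorem~\ref{t.main} therefore gives the following.

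\begin{corollary}\label{c.curves}
A Markovian random product of injective maps of a regular curve splits weakly if and only if $G$ preserves no probability measure. In that case it contracts locally everywhere, and it is synchronizing if and only if $G$ is proximal. If the wall system is also polynomial, the contraction is exponential and all conclusions of Theorems~\ref{t.gap} and~\ref{t.sync} apply.
\end{corollary}

For $M=S^1$ and $k=1$, this contains \cite[Theorem~A]{Mal}.

\subsubsection{Monotone networks of oscillators}\label{sss.osc}
Let $Y$ be a compact metric space of finite upper box dimension, for instance a finite set. Fix $A\geq0$, and let $\widetilde M$ be the set of $A$-Lipschitz functions $u\colon Y\to\mathbb R$ with the uniform metric. We think of $u(y)$ as the phase of an oscillator placed at $y$. Let $M\eqdef\widetilde M/\mathbb Z$, where $\mathbb Z$ acts by adding constants, and let $\pr\colon\widetilde M\to M$ be the projection. The space $M$ is compact and locally connected, and it may have infinite dimension.

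Write $u\ll v$ if $u(y)<v(y)$ for all $y$. A map of $M$ is \emph{monotone of degree one} if it has a continuous lift $\tilde f$ such that
\[
\tilde f(u+1)=\tilde f(u)+1\qquad\text{and}\qquad u\ll v\implies\tilde f(u)\ll\tilde f(v).
\]
As walls we take the projections of the closed subsets of $\widetilde M$ that contain no pair $u\ll v$.

\begin{mtheorem}[Oscillators]\label{t.osc}
Let $\varphi$ be a Markovian random product of monotone maps of degree one. The walls above form a polynomial wall system. The product splits weakly if and only if no minimal set is covered by finitely many walls and distal sets have bounded cardinality.

In particular, if no minimal set is covered by finitely many walls, then proximality, synchronization and exponentially fast synchronization are equivalent.
\end{mtheorem}

When $Y$ is a point, $M$ is the circle and the hypothesis says that there is no finite orbit. In general, every image $g(M)$ meets every wall $\pr\{u\colon u(y)=c\}$, so no splitting of the type in \cite{DF,DM} can hold.

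\begin{example}[Common noise]
Let $Y=\{1,\dots,m\}$ with all distances equal to $1$, and let
\[
\Phi(u)_i=\sum_j c_{ij}\,\psi_j(u_j).
\]
Here $(c_{ij})$ is a positive stochastic matrix and the $\psi_j$ are lifts of arbitrary orientation-preserving circle homeomorphisms. The matrix contracts $\max u-\min u$ by a fixed factor, and each $\psi_j-\mathrm{id}$ is bounded. Hence $\Phi$ preserves $\widetilde M$ when $A$ is large.

Consider $f_n=\Phi+\xi_n$, where the constants $\xi_n\in\mathbb R/\mathbb Z$ are i.i.d.\ with infinite support. Each minimal set contains infinitely many points of some circle $\pr(v+\mathbb R)$, and a wall meets such a circle at most once. So no minimal set is covered by finitely many walls. Consequently, whenever this network synchronizes, it does so exponentially fast and its Markov operator has a spectral gap. Also, if all orbits of a single element of $G$ accumulate only on one finite set, then distal sets have bounded cardinality, and $\varphi$ splits weakly.
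\end{example}

\subsubsection{Projective maps}
For projective transformations of $\mathrm P(\mathbb R^m)$, $m\ge2$, the hyperplanes form a polynomial wall system: for (W2) use $x_i=(t/n)x_j$ with $i\neq j$ and integers $|t|\le n$. Here weak splitting is \emph{equivalent} to the hypotheses of \cite{GR}, namely that $G$ is strongly irreducible and that some rescaled sequence in $G$ tends to a matrix of rank one.

Indeed, an invariant finite union of proper subspaces contains a minimal set that is not diffuse, and a sequence that shrinks an open set has only rank one limits. Conversely, under strong irreducibility stationary measures vanish on hyperplanes \cite{Fur}. Minimal sets are then diffuse, so they contain points outside the kernel of a rank one limit, and condition (4) holds. Theorem~\ref{t.sync} thus recovers the exponential contraction without moments proved in \cite{Pen}.

\section{Consequences of the weak splitting hypothesis}\label{s.cons}

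In this section we prove the implication (1)$\Rightarrow$(5) of Theorem~\ref{t.main} and deduce local contraction from (5). From now on, $C>0$ and $q\in(0,1)$ denote constants that may change from line to line.

\subsection{First returns and labelled blocks}\label{ss.blocks}
Let $t_0<t_1<\cdots$ be the times $n\ge0$ at which $\omega_n=1$, and let $h_j\eqdef f_{t_j}\circ\dots\circ f_{t_{j-1}+1}$. By the strong Markov property, the excursions between these times are i.i.d.\ and independent of the process up to $t_0$. Their durations, and $t_0$, have exponential moments. Almost surely $h_j\in G$. Since composition is continuous, for every $g\in G$ there is $e\ge0$ such that
\begin{equation}\label{e.support}
\PP(h_e\circ\dots\circ h_1\in O)>0\quad\text{for every neighborhood $O$ of $g$.}
\end{equation}

Call a probability $\nu$ on $M$ \emph{$h$-stationary} if $\nu=\EE\,(h_1)_*\nu$. We use the usual facts about induced chains. The section of a stationary measure is $h$-stationary, and it is ergodic if that measure is. Conversely, every $h$-stationary $\nu$ is the section of a stationary measure, obtained by normalizing $\EE_1\sum_{0\le n<t_1}\delta_{\omega_n}\otimes(F_n)_*\nu$.

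Now fix any $g_1,\dots,g_L\in G$ and any open sets $U_1,\dots,U_L$, and put
\begin{equation}\label{e.a}
a\eqdef\max_{K\in\cW}\#\{\alpha\colon K\cap g_\alpha(\overline U_\alpha)\ne\emptyset\}.
\end{equation}
Let $W_\alpha$ be the closed $\eta$-neighborhood of $g_\alpha(\overline U_\alpha)$. For each set $I$ of $a+1$ indices, the compact sets $\bigcap_{\alpha\in I}[W_\alpha]$ decrease to $\emptyset$ as $\eta\downarrow0$. So we can fix $\eta>0$ such that
\begin{equation}\label{e.W}
\text{every wall meets $W_\alpha$ for at most $a$ indices $\alpha$.}
\end{equation}
Let $O_\alpha\subset C(M,M)$ be the open ball of radius $\eta$ around $g_\alpha$.

Choose $e_*\ge1$ at least as large as the integers given by \eqref{e.support} for $g_1,\dots,g_L$. Group the excursions into consecutive \emph{blocks}. The numbers of excursions in the blocks are taken i.i.d., uniform in $\{0,\dots,e_*\}$, and independent of everything else. Let $s_0\eqdef t_0$, let $s_j$ be the time at which the $j$th block ends, and let $B_j$ be the composition of its maps. Then
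\[
F_{s_j}=B_j\circ F_{s_{j-1}}\qquad\text{and}\qquad\beta\eqdef\frac1L\min_\alpha\PP(B_1\in O_\alpha)>0.
\]
Using further independent randomness, give the $j$th block a label $\alpha_j\in\{0,1,\dots,L\}$. It takes the value $\alpha\ge1$ with conditional probability $\beta\,\mathbf 1_{O_\alpha}(B_j)/\PP(B_1\in O_\alpha)$, and the value $0$ otherwise. The pairs $(B_j,\alpha_j)$ are i.i.d.\ and independent of $F_{s_0}$. For $1\le\alpha\le L$ we have
\begin{equation}\label{e.label}
\PP(\alpha_j=\alpha)=\beta\qquad\text{and}\qquad\alpha_j=\alpha\implies B_j(U_\alpha)\subset W_\alpha .
\end{equation}
Finally, by Chernoff's bound there is $c>0$ such that $J(n)\eqdef\lfloor cn\rfloor$ satisfies
\begin{equation}\label{e.time}
\PP_i(s_{J(n)}\ge n)\le Cq^n .
\end{equation}

\subsection{Points forwards, walls backwards}
We use the Azuma--Hoeffding inequality in the following form. Suppose that $J$ adapted random variables take values in $[0,1]$ and have conditional means at most $u$. Then their sum is at least $(u+v)J$ with probability at most $e^{-2v^2J}$, for $v>0$. The symmetric statement holds for lower bounds.

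For $r>0$, let $U_\alpha^r$ be the set of points whose closed $r$-ball lies in $U_\alpha$. These sets are open, and they increase to $U_\alpha$ as $r\downarrow0$. Given $x\in M$ and $r,\varepsilon>0$, define
\[
X_j\eqdef\mathbf 1\{\alpha_j\ge1\text{ and }F_{s_{j-1}}(x)\in U^r_{\alpha_j}\}
\]
and
\begin{equation}\label{e.Omega}
\Omega_n\eqdef\Big\{s_{J(n)}<n\ \text{ and }\ \sum_{j=1}^{J(n)}X_j\ge(a+\varepsilon)\beta J(n)\Big\}.
\end{equation}

\begin{proposition}\label{p.key}
For every $i$, every continuum $V\ni x$ and every wall $K$,
\[
\PP_i\big(\Omega_n,\ \tau_V\ge n,\ F_n(V)\cap K\ne\emptyset\big)\le n\,e^{-2\varepsilon^2\beta^2J(n)}.
\]
\end{proposition}

\begin{proof}
Write $J=J(n)$. On $\Omega_n$ we have $n=s_J+\ell$ for some $\ell\in\{1,\dots,n\}$. Fix $\ell$, and define on the whole probability space
\[
R\eqdef f_{s_J+\ell}\circ\dots\circ f_{s_J+1},\qquad K_j\eqdef(R\circ B_J\circ\dots\circ B_{j+1})^{-1}(K)\quad(1\le j\le J).
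\]
By the strong Markov property, $R$ is independent of the first $J$ labelled blocks. By (W1), each $K_j$ is almost surely a wall. Let
\[
Y_j\eqdef\mathbf 1\{\alpha_j\ge1\text{ and }K_j\cap W_{\alpha_j}\ne\emptyset\}.
\]
Let $\mathcal G_j$ be the $\sigma$-algebra generated by $R$ and the pairs $(B_t,\alpha_t)$ with $j<t\le J$. It determines $K_j$ and $Y_{j+1},\dots,Y_J$, and it is independent of $\alpha_j$. Hence \eqref{e.W} and \eqref{e.label} give $\EE_i(Y_j\mid\mathcal G_j)\le a\beta$. Applying the Azuma--Hoeffding inequality to $Y_J,Y_{J-1},\dots,Y_1$, in this order, we obtain
\begin{equation}\label{e.back}
\PP_i\Big(\sum_{j=1}^JY_j\ge(a+\varepsilon)\beta J\Big)\le e^{-2\varepsilon^2\beta^2J}.
\end{equation}

\begin{claim}
If $n=s_J+\ell$, $\tau_V\ge n$ and $F_n(V)\cap K\ne\emptyset$, then $X_j\le Y_j$ for all $j\le J$.
\end{claim}

\begin{proof}
Since $F_n=R\circ B_J\circ\dots\circ B_{j+1}\circ F_{s_j}$, the set $F_{s_j}(V)$ meets $K_j$. Suppose that $X_j=1$. Since $s_{j-1}<n\le\tau_V$, the set $F_{s_{j-1}}(V)$ has diameter at most $r$. It contains a point of $U^r_{\alpha_j}$, so it lies in $U_{\alpha_j}$. By \eqref{e.label}, $F_{s_j}(V)\subset W_{\alpha_j}$. Thus $K_j$ meets $W_{\alpha_j}$.
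\end{proof}

By the claim, the part of the event in the proposition on which $n=s_J+\ell$ is contained in the event in \eqref{e.back}. Summing over $\ell$ proves the proposition.
\end{proof}

\begin{proof}[Proof of (1)$\Rightarrow$(5) in Theorem~\ref{t.main}]
Apply the construction to the maps and sets of a weak splitting. By compactness, there is $r>0$ such that every point lies in $U^r_\alpha$ for at least $a+1$ indices. Given $V$, pick $x\in V$. Conditionally on $F_{s_0}$ and on the first $j-1$ labelled blocks, $X_j$ has mean at least $(a+1)\beta$. Take $\varepsilon=1/2$. The Azuma--Hoeffding inequality, now in the forward order, and \eqref{e.time} give
\[
\PP_i(\Omega_n^c)\le e^{-\beta^2J(n)/2}+Cq^n .
\]
Adding the bound of Proposition~\ref{p.key} yields (5).
\end{proof}

\subsection{Local contraction}

\begin{lemma}\label{l.local}
Fix $(i,x)$ and $r>0$. Let $\Omega_n$ be events that $\PP_i$-almost surely occur for all large $n$. Suppose that
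\[
\PP_i\big(\Omega_n,\ \tau_V\ge n,\ F_n(V)\cap K\ne\emptyset\big)\le Cq^n
\]
for all $n$, all continua $V\ni x$ and all walls $K$. Then $\varphi$ contracts locally at $(i,x)$. If $N(s)=O(s^{-D})$, the contraction is exponential with rate $q^{1/(2D)}$.
\end{lemma}

\begin{proof}
Since $F_n(V)$ is a continuum, (W2) gives
\begin{equation}\label{e.diam}
\PP_i\big(\Omega_n,\ \tau_V\ge n,\ \diam F_n(V)>s\big)\le CN(s)q^n .
\end{equation}
Taking $s=r$, we get for every $n_0$
\[
\PP_i(\tau_V<\infty)\le\PP_i(\tau_V\le n_0)+\PP_i\Big(\bigcup_{n>n_0}\Omega_n^c\Big)+CN(r)\sum_{n>n_0}q^n .
\]
The last two terms do not depend on $V$, and they tend to $0$ as $n_0\to\infty$. Let $V$ run through a sequence of continua that are neighborhoods of $x$ and shrink to $x$. For fixed $n_0$, the first term tends to $0$ along this sequence, because the maps are continuous. So, almost surely, $\tau_V=\infty$ for some $V$ in the sequence.

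For each $V$, \eqref{e.diam} and the Borel--Cantelli lemma show that $\diam F_n(V)\to0$ almost surely on $\{\tau_V=\infty\}$. In the polynomial case, apply the same argument with $s=q^{n/(2D)}$.
\end{proof}

Taking $\Omega_n$ to be the whole space, we see that (5) implies the last two assertions of Theorem~\ref{t.main}.

\section{Stability of the Markov operator}\label{s.stab}

Suppose that (5) holds and that $\cW$ is polynomial. Use \eqref{e.diam} with $\Omega_n$ the whole space and $s=q^{n/(D+1)}$. With new constants, we obtain
\begin{equation}\label{e.EC}
\EE_i\big(\diam F_n(V);\ \tau_V\ge n\big)\le Cq^n\quad\text{for all $i$, $n$ and all continua $V$.}
\end{equation}

\subsection{An adapted space of functions}
The next proposition makes no reference to walls. The idea of adapting the metric to a random system is used, for instance, in \cite{GS}. Here we measure continua instead of pairs of points, and we stop when they become large.

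\begin{proposition}\label{p.gap}
Suppose that a Markovian random product satisfies \eqref{e.EC} for some $r>0$. Then $T$ is power-bounded and satisfies \eqref{e.gap} on a Banach algebra $\cB\subset C(\widehat M)$. The norm of $\cB$ dominates the uniform norm, and the Lipschitz functions embed continuously in $\cB$.
\end{proposition}

\begin{proof}
Fix $1<\theta<1/q$. For a continuum $V$ put
\[
\rho_i(V)\eqdef\sum_{n\ge0}\theta^n\,\EE_i\big(\diam F_n(V);\ \tau_V\ge n\big).
\]

\begin{claim}\label{c.rho}
The following hold.
\begin{itemize}
\item[(i)] $\diam V\le\rho_i(V)$ and $r\,\PP_i(\tau_V<\infty)\le\rho_i(V)$.
\item[(ii)] $\rho_i(V)\to0$ uniformly as $\diam V\to0$.
\item[(iii)] $\EE_i\big(\rho_{\omega_n}(F_n(V));\ \tau_V\ge n\big)\le\theta^{-n}\rho_i(V)$.
\end{itemize}
\end{claim}

\begin{proof}
For (i), keep only the contribution of $n=0$, or of $n=\tau_V$. For (ii), the $n$th term is at most $C(\theta q)^n$. It is also at most $\theta^n$ times the expected modulus of continuity of $F_n$ at $\diam V$. So (ii) follows by dominated convergence. For (iii), the Markov property shows that $\theta^n$ times the left-hand side is the sum of the terms of index at least $n$ in the series defining $\rho_i(V)$.
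\end{proof}

For a continuous $\phi\colon\widehat M\to\mathbb C$, let $|\phi|_\rho\in[0,\infty]$ be the least constant such that
\[
|\phi(i,x)-\phi(i,y)|\le|\phi|_\rho\,\rho_i(V)\quad\text{for all $i$, all continua $V$ and all $x,y\in V$.}
\]
Let $\cB\eqdef\{\phi\colon|\phi|_\rho<\infty\}$, with norm $\|\phi\|_\infty+|\phi|_\rho$. The seminorm satisfies the Leibniz inequality and is lower semicontinuous under uniform convergence, so $\cB$ is a Banach algebra. By (i), $|\phi|_\rho$ is at most the Lipschitz constant of $\phi$. By (ii) and local connectedness, the unit ball of $\cB$ is equicontinuous, hence compact in $C(\widehat M)$.

Let $x,y\in V$. Distinguishing the cases $\tau_V\ge n$ and $\tau_V<n$, and using (iii) and (i), we get
\[
|T^n\phi(i,x)-T^n\phi(i,y)|\le\Big(\theta^{-n}|\phi|_\rho+\frac2r\|\phi\|_\infty\Big)\rho_i(V).
\]
This is the Doeblin--Fortet inequality
\[
|T^n\phi|_\rho\le\theta^{-n}|\phi|_\rho+\frac2r\|\phi\|_\infty .
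\]
Since $T$ is a contraction for the uniform norm, it is power-bounded on $\cB$. By Hennion's theorem \cite{Hen}, the inequality and the compactness of the unit ball imply that the essential spectral radius of $T$ on $\cB$ is at most $\theta^{-1}$. So the spectrum consists of finitely many eigenvalues of modulus one, each of finite multiplicity, and of a set contained in a smaller disc. These eigenvalues are semisimple, because $T$ is power-bounded.

It remains to see that they are roots of unity. Let $T\phi=\zeta\phi$ with $|\zeta|=1$, and normalize so that $\|\phi\|_\infty=\phi(z)=1$ for some $z\in\widehat M$. For the chain started at $z$ we have $\EE\,\phi(Z_n)=\zeta^n$, which forces $\phi(Z_n)=\zeta^n$ almost surely. Hence $T^n(\phi^\ell)(z)=\zeta^{\ell n}$ for all $\ell\ge1$. Since $\phi^\ell\in\cB$, the averages $\frac1n\sum_{j<n}\zeta^{-\ell j}T^j$ do not tend to $0$, and so $\zeta^\ell$ is in the spectrum. Thus $\zeta$ has only finitely many powers. Now \eqref{e.gap} holds with $p$ a common order of these eigenvalues and $\Pi$ their spectral projection.
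\end{proof}

\subsection{Proof of Theorem~\ref{t.gap}}
Replacing $d$ by $d^\gamma$ preserves weak splitting and keeps $\cW$ polynomial. So we may assume that $\gamma=1$, and Proposition~\ref{p.gap} gives \eqref{e.gap}.

A stationary measure satisfies $\int\phi\,d\widehat\nu=\int\Pi\phi\,d\widehat\nu$ on $\cB$, which is dense in $C(\widehat M)$. So the stationary measures span a finite-dimensional space. Distinct ergodic ones are mutually singular, and (a) follows.

If $\Pi$ has rank one, its range consists of the constants and $\Pi\phi=\int\phi\,d\widehat\nu$. This gives the estimate in (b) and, by density, asymptotic stability. If the rank is larger, $T^p$ fixes a nonconstant real continuous function. The sets where it attains its maximum and its minimum are disjoint, closed and invariant for $(Z_{pn})_n$. Finally, two such sets for any $\ell$ clearly prevent asymptotic stability. This proves (b).\hfill\qed

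\section{Synchronization of Markovian random products}\label{s.sync}

We now prove Theorem~\ref{t.sync}. Under $\PP_1$ the maps $F_{t_j}$ belong to $G$, so synchronization implies proximality. Conversely, suppose that $G$ is proximal, and let
\[
u(i,x,y)\eqdef\PP_i\big(d(F_n(x),F_n(y))\to0\big).
\]

\begin{claim}
$\inf u>0$.
\end{claim}

\begin{proof}
By local contraction, each point has an open neighborhood $V$ with $\PP_1(\diam F_n(V)\to0)\ge1/2$. If $\delta$ is a Lebesgue number of this cover, then $u(1,x,y)\ge1/2$ whenever $d(x,y)<\delta$. The function
\[
(x,y)\mapsto\PP_1\big(d(F_{t_j}(x),F_{t_j}(y))<\delta\text{ for some }j\ge0\big)
\]
is positive, by proximality and \eqref{e.support}. It is lower semicontinuous, by Fatou's lemma. Hence it is bounded below by some $c_0>0$. The strong Markov property gives $u\ge c_0/2$.
\end{proof}

By L\'evy's zero-one law, $u(\omega_n,F_n(x),F_n(y))$ converges almost surely to the indicator of the event $\{d(F_n(x),F_n(y))\to0\}$. By the claim, this indicator equals $1$. So $\varphi$ is synchronizing.

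Now let $\cW$ be polynomial. Consider the diagonal action on $M\times M$, with the maximum metric, and let $T_2$ be its Markov operator. If a continuum $V\subset M\times M$ has projections $V'$ and $V''$, then
\[
\diam F_n(V)=\max\{\diam F_n(V'),\diam F_n(V'')\},\qquad\tau_V=\min\{\tau_{V'},\tau_{V''}\}.
\]
So the diagonal action also satisfies \eqref{e.EC}. By Proposition~\ref{p.gap}, applied to the Lipschitz function $d$, the sequence $T_2^{pn}d$ converges uniformly and exponentially fast. Its limit is $0$, because $\varphi$ is synchronizing. Since $T_2$ is a contraction for the uniform norm, $\|T_2^nd\|_\infty\le Cq^n$ for all $n$. This is the required estimate.

Finally, let $p$ and $\Pi$ be given by Theorem~\ref{t.gap}. By synchronization, $\Pi\phi=\lim T^{pn}\phi$ does not depend on $x$. It is therefore a function on $E$ fixed by the $p$th power of $(p_{ij})$. If this matrix is primitive, the function is constant. Then $\Pi$ has rank one and $T$ is asymptotically stable.\hfill\qed

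\section{The weak splitting condition}\label{s.split}

\subsection{Duality}

\begin{lemma}\label{l.sep}
Let $\Psi$ be a family of bounded lower semicontinuous functions on a compact metric space $X$. Suppose that every probability on $X$ gives positive integral to some member of $\Psi$. Then some finite sum of members of $\Psi$, with repetitions allowed, is positive everywhere.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the convex cone of continuous functions that are bounded above by a finite nonnegative combination of members of $\Psi$. Suppose that $\mathcal C$ misses the open cone of strictly positive functions. By the Hahn--Banach and Riesz theorems, some probability gives nonpositive integral to every function in $\mathcal C$. Each $\psi\in\Psi$ is an increasing limit of functions in $\mathcal C$, so its integral is also nonpositive. This contradicts the hypothesis.

Hence some combination $\sum c_\alpha\psi_\alpha$ with $c_\alpha\ge0$ has positive infimum. Since the $\psi_\alpha$ are bounded, we can take the $c_\alpha$ rational and clear denominators.
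\end{proof}

\begin{lemma}\label{l.witness}
If $(\lambda,\kappa)$ is not an invariant pencil, then $\lambda(U)>\kappa([g(\overline U)])$ for some $g\in G$ and some open set $U$.
\end{lemma}

\begin{proof}
Take $g$ and a closed set $A$ with $\lambda(g^{-1}(A))>\kappa([A])$. Let $A_\varepsilon$ be the open $\varepsilon$-neighborhood of $A$. Since $\kappa([\overline A_\varepsilon])$ decreases to $\kappa([A])$, the set $U=g^{-1}(A_\varepsilon)$ works for small $\varepsilon$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.main}}
We know that (1)$\Rightarrow$(5). We now show that (2)$\Rightarrow$(1), that (5) implies (3) and (4), and that each of these implies (2).

\begin{proof}[Proof of (2)$\Rightarrow$(1)]
For $g\in G$ and $U$ open, the function
\[
(x,K)\mapsto\mathbf 1_U(x)-\mathbf 1_{[g(\overline U)]}(K)
\]
is lower semicontinuous on $M\times\cW$. Given a probability on $M\times\cW$, Lemma~\ref{l.witness} applied to its marginals provides such a function with positive integral. By Lemma~\ref{l.sep}, there are $g_\alpha$ and $U_\alpha$ such that
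\[
\sum_\alpha\mathbf 1_{U_\alpha}(x)>\sum_\alpha\mathbf 1_{[g_\alpha(\overline U_\alpha)]}(K)\quad\text{for all $x$ and $K$.}
\]
Let $a$ be the maximum of the right-hand side.
\end{proof}

\begin{proof}[Proof that (5) implies (3) and (4)]
For $V=\{x\}$ we have $\tau_V=\infty$, so $\PP_i(F_n(x)\in K)\le Cq^n$. Integrating, we see that stationary measures vanish on $E\times K$. Hence $h$-stationary measures vanish on walls. By the Krylov--Bogolyubov argument, every minimal set carries an $h$-stationary measure, so it is diffuse.

Local contraction at $(1,x)$, read along the times $t_j$, shows that each $x$ has a shrinkable open neighborhood. This gives (4). Finitely many of these neighborhoods cover $M$, and a distal set has at most one point in each. This gives (3).
\end{proof}

For the last two implications we argue by contradiction. Let $(\lambda,\kappa)$ be an invariant pencil, and let $\cL$ be the set of all $\lambda'$ such that $(\lambda',\kappa)$ is an invariant pencil. This set is nonempty and convex. It is invariant under $G$ and under $\lambda'\mapsto\EE\,(h_1)_*\lambda'$. It is also closed: if $\lambda_n\to\lambda'$ with $\lambda_n\in\cL$, then
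\[
g_*\lambda'(A)\le\liminf_n g_*\lambda_n(A_\varepsilon)\le\kappa([\overline A_\varepsilon])
\]
for every closed $A$, and we can let $\varepsilon\to0$.

\begin{claim}\label{c.atom}
If all minimal sets are diffuse, then no measure in $\cL$ has an atom.
\end{claim}

\begin{proof}
Suppose that $\lambda'\in\cL$ and $\lambda'(\{z\})=w>0$. By \eqref{e.pencil}, $\kappa([\{y\}])\ge w$ for every $y$ in the $G$-orbit of $z$. The function $y\mapsto\kappa([\{y\}])$ is upper semicontinuous, because the relation $y\in K$ is closed. So the inequality holds on the closure of the orbit, which contains a minimal set $\Lambda$. For every probability $\sigma$ on $\Lambda$, Fubini's theorem gives
\[
\int\sigma(K)\,d\kappa(K)=\int\kappa([\{y\}])\,d\sigma(y)\ge w .
\]
Thus $\Lambda$ is not diffuse.
\end{proof}

\begin{proof}[Proof of (4)$\Rightarrow$(2)]
Every orbit closure contains a minimal set. So each point is sent by some $g\in G$ into a shrinkable open set $U$, and $g^{-1}(U)$ is again shrinkable. Hence $M$ is covered by finitely many shrinkable open sets. One of them, $U'$, has $\lambda(U')>0$. Choose $g_n\in G$ with $\diam g_n(U')\to0$. Any limit point of $(g_n)_*\lambda$ lies in $\cL$ and has an atom, contrary to Claim~\ref{c.atom}.
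\end{proof}

\begin{lemma}\label{l.collapse}
Suppose that distal sets have at most $b$ points. Then for any $x_1,\dots,x_n\in M$, the closure of $\{(g(x_1),\dots,g(x_n))\colon g\in G\}$ contains a point with at most $b$ distinct coordinates.
\end{lemma}

\begin{proof}
This closure is compact and $G$-invariant. Choose a point in it with the fewest distinct coordinates. These form a distal set, since otherwise two of them could be merged.
\end{proof}

\begin{proof}[Proof of (3)$\Rightarrow$(2)]
By (3), $h$-stationary measures vanish on walls. So all minimal sets are diffuse. By the Krylov--Bogolyubov argument, $\cL$ contains an $h$-stationary measure $\nu$.

Let $P_n\subset M$ be a finite $1/n$-dense set. By Lemma~\ref{l.collapse}, there is $g_n\in G$ that sends $P_n$ into the $1/n$-neighborhood of a set $Q_n$ with at most $b$ points. Passing to a subsequence, we may assume that $Q_n$ converges to a finite set $Q$ and that $(g_n)_*\nu\to\nu'\in\cL$.

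Fix $s>0$, and let $K_1,\dots,K_{N(s)}$ be the walls given by (W2). Along a further subsequence, each $g_n^{-1}(K_j)$ converges to a wall $K'_j$. The compact set $K'\eqdef\bigcup_jK'_j$ is $\nu$-null. Each $x\notin K'$ has a neighborhood $V$ that is a continuum disjoint from $K'$. For large $n$, the continuum $g_n(V)$ misses all the $K_j$, so its diameter is at most $s$. For large $n$, the set $V$ also meets $P_n$. Hence $d(g_n(x),Q)\le2s$ eventually.

It follows that $\nu'$ is carried by the closed $2s$-neighborhood of $Q$. Since $s$ is arbitrary, $\nu'(Q)=1$. This contradicts Claim~\ref{c.atom}.
\end{proof}

Theorem~\ref{t.main} is proved.

\subsection{Proof of Theorem~\ref{t.inv}}
By Lemma~\ref{l.witness}, we can apply Lemma~\ref{l.sep} on $\cW$ to the functions $K\mapsto\nu(U)-\mathbf 1_{[g(\overline U)]}(K)$. We obtain $g_\alpha$ and $U_\alpha$ with $\sum_\alpha\nu(U_\alpha)>a$, where $a$ is defined by \eqref{e.a}. Choose $r,\varepsilon>0$ with $\sum_\alpha\nu(U^r_\alpha)>a+\varepsilon$, and construct the labelled blocks of Section~\ref{ss.blocks}.

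The measure $\nu$ is stationary and ergodic for the operator $H\psi(x)\eqdef\EE\,\psi(h_1(x))$. The operator associated with one block is $(e_*+1)^{-1}\sum_{e=0}^{e_*}H^e$. Since $e_*\ge1$, it has the same invariant sets modulo $\nu$, so $\nu$ is ergodic for it too. The skew product over the i.i.d.\ sequence $(B_j,\alpha_j)$ is then ergodic \cite[Theorem~I.2.1]{Kif}.

Let $(i,x)$ be distributed according to $\widehat\nu$. The point $F_{s_0}(x)$ is independent of the labelled blocks. Its law is absolutely continuous with respect to $\nu$, because the stationary chain almost surely never visits $\{1\}\times A$ when $\nu(A)=0$. By Birkhoff's theorem, almost surely
\[
\frac1J\sum_{j=1}^JX_j\longrightarrow\beta\sum_\alpha\nu(U^r_\alpha)>(a+\varepsilon)\beta .
\]
Together with \eqref{e.time}, this shows that for $\widehat\nu$-almost every $(i,x)$ the events \eqref{e.Omega} occur $\PP_i$-almost surely for all large $n$. Proposition~\ref{p.key} and Lemma~\ref{l.local} finish the proof.\hfill\qed

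\subsection{Proof of Theorem~\ref{t.osc}}
We use the notation of Section~\ref{sss.osc}. Call a subset of $\widetilde M$ \emph{unordered} if it contains no pair $u\ll v$. The relation $\ll$ is open, so closures and Hausdorff limits of unordered sets are unordered. By continuity, the lifts of the maps also preserve $\le$.

Fix $y_0\in Y$ and an integer $R\ge2A\diam Y+1$. The compact set $\Delta\eqdef\{u\colon0\le u(y_0)\le1\}$ projects onto $M$ and has diameter at most $R$. Every unordered set also has diameter at most $R$. Indeed, if $u\ll v$ fails, then $v-u\le0$ somewhere, and so $v-u\le2A\diam Y$ everywhere.

\begin{claim}
The walls form a polynomial wall system.
\end{claim}

\begin{proof}
Each nonempty wall is the projection of a closed unordered set that meets $\Delta$. All such sets lie in one compact subset of $\widetilde M$, so the family of walls is closed. Condition (W1) holds because $f^{-1}(\pr\widetilde K)=\pr(\tilde f^{-1}(\widetilde K))$ and $\tilde f$ preserves $\ll$.

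For (W2), take the walls $\pr\{u\colon u(y)=j/n\}$, where $0\le j<n$ and $y$ runs through a $1/n$-dense subset of $Y$. Their number can be taken polynomial in $n$. A continuum that misses them lifts to a connected set on which each of these values $u(y)$ stays in an interval of length $1/n$. Its diameter is therefore at most $(1+2A)/n$.
\end{proof}

A diffuse set is not covered by finitely many walls. So the two conditions in the theorem are necessary, by (3) and (4) of Theorem~\ref{t.main}. Conversely, assume that they hold, and let $b$ bound the cardinality of distal sets. We verify (4) for a minimal set $\Lambda$.

The set $\Delta\cap\pr^{-1}(\Lambda)$ contains chains $u_1\ll\dots\ll u_n$ of every length $n$. Otherwise, we could classify its points by the length of the longest chain ending at them. This would partition it into finitely many unordered sets, and $\Lambda$ would be covered by finitely many walls.

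Fix such a chain. At most $2R+1$ integer translates of an unordered set meet $\Delta$, and each contains at most one $u_j$. So the probability $\frac1n\sum_j\delta_{\pr u_j}$ gives mass at most $(2R+1)/n$ to every wall. Hence $\Lambda$ is diffuse.

Now take $n>2b(R+1)$. By Lemma~\ref{l.collapse}, there are $g_\ell\in G$ such that the points $g_\ell(\pr u_j)$, $1\le j\le n$, converge to at most $b$ distinct limits as $\ell\to\infty$. Choose lifts with $\tilde g_\ell(u_1)\in\Delta$. Since $u_n\le u_1+R$, along a subsequence $\tilde g_\ell(u_j)\to v_j$, where
\[
v_1\le v_2\le\dots\le v_n\le v_1+R .
\]
A point of $M$ has at most $R+1$ lifts between $v_1$ and $v_1+R$. So the $v_j$ take at most $b(R+1)$ values, and $v_{j-1}=v_j=v_{j+1}$ for some $j$. The open set $U\eqdef\{u\colon u_{j-1}\ll u\ll u_{j+1}\}$ contains $u_j$, and
\[
\diam\tilde g_\ell(U)\le\|\tilde g_\ell(u_{j+1})-\tilde g_\ell(u_{j-1})\|_\infty\longrightarrow0 .
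\]
Thus $\pr U$ is a shrinkable open set that meets $\Lambda$. Condition (4) holds, and $\varphi$ splits weakly.

For the last assertion, recall that synchronization always implies proximality. If $G$ is proximal, distal sets have at most one point. Then $\varphi$ splits weakly, and Theorem~\ref{t.sync} applies.\hfill\qed

\end{document}
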